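# Sharp representation theorems for Banach spaces and locally generated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti and Rosický describe Banach spaces as the metric-valued functors on finite-dimensional Banach spaces that preserve finite limits and certain infinite multiple pullbacks. We show that the multiple pullbacks and the equalizers can be dropped: one bijection for each finite metric space suffices. We also determine when cowellpoweredness can be dropped from their general theory of locally generated categories. For categories with a dense set of generated objects, it can be dropped if and only if the generic Vopěnka principle holds. This settles Open Problem 3 of Adámek and Rosický.

## 1. Previous work and results

We work in Gödel–Bernays set theory with global choice. Categories are locally small, subcategories are full and replete, and λ, μ, ν are regular cardinals. Numbering in [DR] refers to the version of February 27, 2022.

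### 1.1 Banach spaces

Let Ban be the category of Banach spaces over 𝕜 = ℝ or ℂ and linear contractions. It is enriched over the category CMet of complete metric spaces, with infinite distances allowed, and nonexpanding maps. Let 𝓕 be the subcategory of finite-dimensional spaces.

The main theorem of Di Liberti and Rosický [DR, 6.7] identifies Ban with the CMet-functors $\mathcal F^{op}\to\mathrm{CMet}$ that preserve finite weighted limits and send arbitrary multiple pushouts of dense maps to multiple pullbacks. Rosický also proved that Ban is monadic over CMet [R1] and that finite-dimensional spaces are finitely presentable in the enriched sense [R2]. Neither paper weakens the conditions in [DR, 6.7].

For a CMet-functor $H:\mathcal F^{op}\to\mathrm{CMet}$, write $uf$ for $H(f)(u)$. Thus

$$d(uf,vf)\le d(u,v),\qquad d(uf,ug)\le\|f-g\|.\tag{1}$$

We identify points of the closed unit ball $B_A$ with contractions $\Bbbk\to A$.

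For a finite metric space $M$, let $FM$ be $\Bbbk^M$ with unit ball the absolutely convex hull of the vectors $\delta_m$ and $(\delta_m-\delta_n)/d(m,n)$, $m\ne n$. Contractions $FM\to X$ correspond bijectively to nonexpanding maps $M\to B_X$. If $M$ has $n$ points at mutual distance ∞, then $FM=\ell^1_n$. We write $2_\varepsilon$ for two points at distance ε. Define

$$c_M:H(FM)\to\mathrm{CMet}(M,H\Bbbk),\qquad c_M(u)(m)=u\delta_m .$$

**Theorem A.**

1. *The CMet-functor $X\mapsto\mathrm{Ban}(-,X)$ from Ban to $[\mathcal F^{op},\mathrm{CMet}]$ is fully faithful. A functor $H$ is in its essential image if and only if $c_M$ is bijective for every finite metric space $M$.*
2. *In particular, $H$ is in the image if and only if, on underlying sets, it sends finite colimits to limits and ε-pushouts to ε-pullbacks.*
3. *The criterion is sharp in three respects.*
   - *(a) No bound on $|M|$ suffices, even if $H$ also preserves finite products.*
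   - *(b) For $H=\mathrm{Ban}(-,X)$ with $X\neq0$, and $0<\varepsilon<2$, the bijection $c_{2_\varepsilon}$ is not an isometry.*
   - *(c) Some $H$ outside the image preserves every weighted limit that exists in $\mathcal F^{op}$.*

Here the ε-pushout of a span $(f,g)$ is the universal cospan $(p,q)$ with $\|pf-qg\|\le\varepsilon$. The corresponding ε-pullback is $\{(x,y):d(xf,yg)\le\varepsilon\}$.

Part 3 also corrects the earlier statement. By (b), the tensor $2_\varepsilon\otimes\Bbbk$ does not exist, contrary to [AR2, 4.5(3)] and [DR, 6.6]. By (b) and (c), preservation of ε-pullbacks in [DR, 6.7] has to be understood on underlying sets. With that reading, [DR, 6.7] follows from part 2.

### 1.2 Locally generated categories

Let (𝓔, 𝓜) be a factorization system on a cocomplete category 𝒦. An object is *λ-generated with respect to 𝓜* if its hom-functor preserves λ-directed colimits of 𝓜-morphisms. We say that *𝓜 is closed under λ-directed colimits* if the colimit cocones of such diagrams lie in 𝓜, as do the maps induced by cocones in 𝓜.

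In [DR], 𝒦 is called *𝓜-locally λ-generated* if:

- 𝓜 is closed under λ-directed colimits;
- 𝒦 is 𝓔-cowellpowered;
- every object is a λ-directed colimit of 𝓜-morphisms between members of a fixed set of λ-generated objects.

Extending Gabriel and Ulmer [GU], Di Liberti and Rosický show that these categories are locally presentable and are dual to their "λ-nests" [DR, 2.18, 3.16]. Given the first two conditions, the third follows from the existence of a strong generator of λ-generated objects [DR, 2.24].

Cowellpoweredness forces 𝓔 to consist of epimorphisms, by a standard argument of Freyd. Indeed, if $e\in\mathcal E$ and $ue=ve$ with $u\ne v$, the κ-fold multiple pushout of $e$ is an 𝓔-quotient with at least $2^\kappa$ maps to the codomain of $u$.

The question whether cowellpoweredness is needed goes back to Open Problem 3 of [AR]. In the form recalled in [DR, 2.27], it asks:

> Is every reflective subcategory of a locally λ-presentable category that is closed under λ-directed colimits of monomorphisms locally λ-generated, or equivalently, locally presentable?

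The best previous result known to me is a positive answer under Vopěnka's principle [AR, 6.14].

The *generic Vopěnka principle* gVP [BGS, GH] says that every proper class of structures in a common language has two distinct members with an elementary embedding between them in some set-forcing extension.

**Theorem B.** *For each λ, the following are equivalent.*

1. *gVP holds.*
2. *Every subcategory of a locally presentable category that is closed under limits and under λ-directed colimits of split monomorphisms is reflective, closed under μ-directed colimits for some μ, and locally presentable.*
3. *Let 𝒦 be cocomplete, with a factorization system (𝓔, 𝓜) such that 𝓔 consists of epimorphisms and 𝓜 is closed under λ-directed colimits. If 𝒦 has a small dense subcategory of objects that are λ-generated with respect to 𝓜, then 𝒦 is 𝓔-cowellpowered and 𝓜-locally λ-generated.*
4. *Open Problem 3 has a positive answer for λ.*

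The principle gVP follows from a proper class of ω-Erdős cardinals, and it implies that inaccessible cardinals exist [W]. If $0^\sharp$ exists, gVP holds in $L$ with its definable classes [GH].

So a negative answer to Open Problem 3 is consistent relative to ZFC alone. A positive answer is consistent with $V=L$ relative to the large cardinals just mentioned, whereas Vopěnka's principle contradicts $V=L$.

Section 5 answers two further questions of [DR] without large cardinals.

## 2. Proof of Theorem A

### 2.1 An approximate retraction

The following lemma is a finite version of the lifting theorem of Godefroy and Kalton [GK]. The proof discretizes their averaging idea.

**Lemma 1.** *For $A\in\mathcal F$ and $0<t<1$, there are a finite metric space $M$ and contractions $\sigma:A\to FM$ and $r:FM\to A$ with $r\sigma=t\,\mathrm{id}_A$.*

*Proof.* Assume $A\ne0$ and put $s=\sqrt t$. Let $e_1,\dots,e_n$ be a real basis of $A$, and let Λ be its ℤ-span. The directions of Λ are dense in the unit sphere. So there is a finite $D\subset\Lambda\setminus\{0\}$ with

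$$sB_A\subset\operatorname{conv}\{v/\|v\|:v\in D\}.$$

Call the vectors $(\delta_x-\delta_y)/\|x-y\|$, for distinct $x,y\in\Lambda$, *molecules*. On their linear span, let $p$ be the Minkowski functional of their absolutely convex hull. Put $Q=\{\sum k_ie_i:0\le k_i<L\}\subset\Lambda$ and

$$J(v)=\frac1{|Q|}\sum_{x\in Q}(\delta_{x+v}-\delta_x)\qquad(v\in\Lambda).$$

Then $p(Jv)\le\|v\|$. For fixed $v,w\in\Lambda$,

$$p\big(J(v+w)-Jv-Jw\big)\le\|w\|\,\frac{|(Q+v)\triangle Q|}{|Q|}\longrightarrow0\qquad(L\to\infty).$$

Let $j$ be the real-linear map on $A$ with $je_i=Je_i$. The last estimate gives $p(jv-Jv)\to0$ for each fixed $v\in\Lambda$. Fix $L$ with $p(jv)<\|v\|/s$ for all $v\in D$. Then there is a finite $P\subset\Lambda$ such that $j(s^2B_A)$ lies in the absolutely convex hull of the molecules supported in $P$.

Choose $\rho>0$ with $M=\rho P\subset B_A$, and give $M$ the metric of $A$. The linear map $\delta_x\mapsto\delta_{\rho x}/\rho$ sends those molecules into $B_{FM}$. Its composite with $tj$ is therefore a real-linear contraction $\sigma:A\to FM$.

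Let $r$ be the contraction $\delta_m\mapsto m$. Then $r\sigma e_i=te_i$, so $r\sigma=t\,\mathrm{id}$. If 𝕜 = ℂ, replace σ by $a\mapsto(\sigma(a)-i\sigma(ia))/2$, which is a complex-linear contraction with the same property. ∎

### 2.2 Full faithfulness

Let $\tau:\mathrm{Ban}(-,X)\to\mathrm{Ban}(-,Y)$ be natural. For $a\in B_A$ we have $\tau_A(f)(a)=\tau_\Bbbk(fa)$. Taking $A=\ell^1_n$ shows that $\tau_\Bbbk:B_X\to B_Y$ preserves absolutely convex combinations. Hence it extends to a unique linear contraction $T$, and $\tau_A(f)=Tf$.

The correspondence is isometric, since $\sup_{A,f}\|Tf-T'f\|=\|T-T'\|$. For $H=\mathrm{Ban}(-,X)$, every $c_M$ is bijective by the universal property of $FM$.

### 2.3 The essential image

Assume that every $c_M$ is bijective, and put $B=H\Bbbk$.

**Step 1: $B$ is an absorbing absolutely convex subset of a vector space.** The bijections $H(\ell^1_n)\cong B^n$, $n\ge0$, make $B$ an algebra for the Lawvere theory of finite absolutely convex combinations (compare [PR, R1]). Explicitly, $\sum\alpha_ix_i=u\alpha$, where $u$ corresponds to $(x_i)$ and $\alpha\in B_{\ell^1_n}$.

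By functoriality, $B$ satisfies all identities between such combinations that hold in vector spaces. Likewise, for $u\in HA$, the map $a\mapsto ua$ is a homomorphism $B_A\to B$.

The endomorphism $h(x)=x/2$ of $B$ is injective. To see this, let $g:F2_{1/2}\to\Bbbk$ be the contraction with $g\delta_0=1/2$ and $g\delta_1=0$. The vector $e=2(\delta_0-\delta_1)$ lies in the unit ball and $ge=1$, so $x=(xg)e$. But $xg$ is determined by $c_{2_{1/2}}(xg)=(x/2,0)$.

Let $X$ be the colimit of the chain of algebras $B\xrightarrow{h}B\xrightarrow{h}\cdots$. It contains the first copy of $B$, and $h$ is an automorphism of $X$. Define arbitrary linear combinations by

$$\sum\alpha_ix_i=h^{-k}\Big(\sum2^{-k}\alpha_ix_i\Big)\qquad(k\text{ large}).$$

Each vector space axiom holds, since after scaling by a suitable $2^{-k}$ it is an identity between absolutely convex combinations. This proves the claim.

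For $u\in HA$, the homomorphism $a\mapsto ua$ now extends to a linear map $\hat u:A\to X$ with $\hat u(B_A)\subset B$.

**Step 2: $B$ is isometrically the unit ball of a Banach space.** Let $p$ be the Minkowski functional of $B$. We show that $d(x,y)=p(x-y)$ for $x,y\in B$.

If $d(x,y)\le\varepsilon$, take $u\in H(F2_\varepsilon)$ corresponding to $(x,y)$. Then $(x-y)/\varepsilon=\hat u((\delta_0-\delta_1)/\varepsilon)\in B$. Thus $p(x-y)\le d(x,y)$.

Conversely, let $x-y=\varepsilon z$ with $z\in B$. Fix $0<t<1$ and choose $n$ with $t+t\varepsilon/n\le1$. Put $w_k=y+(k/n)(x-y)\in B$ for $0\le k\le n$. The points $tw_k$ and $tw_{k+1}$ are the combinations of $(w_k,z)$ with coefficients $(t,0)$ and $(t,t\varepsilon/n)$. By (1), their distance is at most $t\varepsilon/n$. Also by (1), $d(w,tw)\le1-t$ for all $w\in B$. Hence

$$d(x,y)\le t\varepsilon+2(1-t).$$

Letting $t\to1$ gives $d(x,y)\le\varepsilon$, as required.

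So $p$ is a norm inducing the metric of $B$. The complete set $B$ lies between the open and closed unit balls. It is therefore the closed unit ball, and $X$ is a Banach space.

**Step 3: $H\cong\mathrm{Ban}(-,X)$.** The map $u\mapsto\hat u$ is natural and, by (1), nonexpanding. By hypothesis it is bijective on every $FM$. Fix $A$, and for $0<t<1$ take σ and $r$ from Lemma 1.

*It is injective.* If $\hat u=\hat v$, then $ur=vr$, so $u(t\,\mathrm{id})=v(t\,\mathrm{id})$. By (1), $d(u,v)\le2(1-t)$ for all $t$, so $u=v$.

*It is surjective.* Given a contraction $f:A\to X$, write $fr=\hat w$. Then $u_t=w\sigma$ satisfies $\hat u_t=tf$. For $s<t$, injectivity gives $u_s=u_t((s/t)\,\mathrm{id})$, so $d(u_s,u_t)\le1-s/t$. As $t\to1$, the elements $u_t$ converge to some $u\in HA$, and $\hat u=f$.

*It is isometric.* Given contractions $f,g:A\to X$, corestrict them to $f',g':A\to C$, where $C=f(A)+g(A)$. Write the inclusion $C\to X$ as $\hat w$. The preimages of $f$ and $g$ are $wf'$ and $wg'$, and $d(wf',wg')\le\|f-g\|$ by (1).

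This proves part 1.

For part 2, necessity follows from the universal properties. For sufficiency, note that $F2_\varepsilon$ is the ε-pushout of $(\mathrm{id}_\Bbbk,\mathrm{id}_\Bbbk)$. The space $FM$ is obtained from the coproduct $\ell^1_{|M|}$ by one pushout of $\ell^1_2\to F2_\varepsilon$ for each pair of points at finite distance ε. So the conditions in part 2 make every $c_M$ bijective.

### 2.4 Sharpness

**(a)** Fix $n\ge1$. Let $HA$ be the closure in $\mathrm{Ban}(A,\ell^2)$ of the composites of contractions

$$A\to E_1\oplus_1\dots\oplus_1E_k\to\ell^2,\qquad \dim E_i\le n,\quad k\text{ arbitrary}.$$

This subfunctor preserves finite products. It agrees with $\mathrm{Ban}(-,\ell^2)$ in dimensions at most $n$, so $c_M$ is bijective for $|M|\le n$.

If $H$ were in the image, its inclusion would be induced by a contraction that is bijective on unit balls. So $H$ would equal $\mathrm{Ban}(-,\ell^2)$.

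By Auerbach's lemma, each displayed sum is $n$-isomorphic to some $\ell^1_N$. By Grothendieck's theorem, each $T:\ell^1_N\to\ell^2$ has 2-summing norm $\pi_2(T)\le K_G\|T\|$. Hence $\pi_2(f)\le nK_G$ for all $f\in HA$. But the inclusion $\ell^2_m\to\ell^2$ has $\pi_2=\sqrt m$, which is larger for large $m$. See [DJT] for these facts.

**(b)** Let $x\in X$ be a unit vector. The contraction $F2_\varepsilon\to X$ with $\delta_0\mapsto\varepsilon x/2$ and $\delta_1\mapsto-\varepsilon x/2$ has norm 1, since it sends $(\delta_0-\delta_1)/\varepsilon$ to $x$. Its image under $c_{2_\varepsilon}$ has distance $\varepsilon/2<1$ from zero.

A tensor $2_\varepsilon\otimes\Bbbk$, in Ban or in 𝓕, would be $F2_\varepsilon$ by the Yoneda lemma and would make $c_{2_\varepsilon}$ isometric. So none exists.

**(c)** Let $H$ be $\mathrm{Ban}(-,\Bbbk)$ with all distances halved. It is not in the image, since $H\Bbbk$ has diameter 1.

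Let $C$ be a $W$-weighted colimit of a diagram $D$ in 𝓕, with universal cocone $(\iota_w)$. Then $\|\varphi\|=\sup_w\|\varphi\iota_w\|$ for every functional φ on $C$. So the comparison from $HC$ to the weighted limit $\{W,HD\}$ is isometric.

A point of $\{W,HD\}$ is a compatible family of contractive functionals $\varphi_w$ such that $w\mapsto\varphi_w$ is 2-Lipschitz in norm. The family $(\varphi_w/2)$ is induced by some $\psi:C\to\Bbbk$, and $\|2\psi\|=\sup_w\|\varphi_w\|\le1$. So the comparison is also surjective. ∎

## 3. Theorem B: consequences of gVP

### 3.1 Generic embeddings as maps into limit powers

**Lemma 2.** *Assume gVP. Let $(N_\alpha)_{\alpha\in I}$ be structures in a common relational language, indexed by a proper class of ordinals. Put $\kappa_\alpha=2^{|N_\alpha|+|\alpha|+\lambda}$. Then there are $\alpha<\beta$ in $I$ and, for each $S\subset N_\alpha$ with $|S|<\lambda$, a nonempty set $\Phi_S$ of embeddings $S\to N_\beta$, such that*

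$$|\Phi_S|\le\kappa_\alpha,\qquad \Phi_S=\{f|_S:f\in\Phi_T\}\quad\text{for }S\subset T.$$

Here an embedding is an injection that preserves and reflects all relations.

*Proof.* Form the structure $N_\alpha^+=N_\alpha\sqcup N_\alpha^\lambda\sqcup\alpha$. It carries predicates for the three parts, the relations of $N_\alpha$, the graphs of the λ projections $N_\alpha^\lambda\to N_\alpha$, and the order of α.

By gVP, some forcing extension has an elementary embedding $N_\alpha^+\to N_\beta^+$ with $\alpha\ne\beta$. It embeds the order α into β, so $\alpha<\beta$.

By the absoluteness lemma [GH, §2], such an embedding exists in every forcing extension in which $N_\alpha^+$ is countable. So there is a name $\dot j$ for one in the collapse $\mathrm{Col}(\omega,\kappa_\alpha)$, a poset of size $\kappa_\alpha$.

Let $\Phi_S$ consist of the ground-model maps $f$ such that some condition forces $\dot j|_S=f$. A nonempty $S$ is enumerated by some $t\in N_\alpha^\lambda$, and any condition deciding $\dot j(t)$ decides $\dot j|_S$. So the conditions deciding $\dot j|_S$ are dense. This gives nonemptiness and the restriction property. Each condition forces at most one value, which gives the size bound. ∎

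Given such a system Φ and a presheaf $X$ on a small category 𝒜, define

$$X^\Phi=\operatorname{colim}_S X^{\Phi_S}.$$

This is a form of the classical Boolean power. The colimit is λ-directed. Its transition maps are split monomorphisms, because the surjections $\Phi_T\to\Phi_S$ split. Since $\Phi_\emptyset$ is a singleton, there is a natural monomorphism $\Delta:X\to X^\Phi$. The functor $(-)^\Phi$ preserves ν-directed colimits whenever $\nu>\kappa_\alpha$.

Regard a presheaf as a relational structure on the disjoint union of its values, with a predicate for each object of 𝒜 and the graph of each restriction map. Suppose $N_\alpha$ and $N_\beta$ contain presheaves $X$ and $X'$, named by the same symbols. Then

$$u:X\to X'^{\,\Phi},\qquad u(x)=\big[(f(x))_{f\in\Phi_S}\big]\quad(S\ni x)\tag{2}$$

is a monomorphism of presheaves. Injectivity and naturality are both checked on two-element sets $S$.

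### 3.2 Proof of (1) ⇒ (2)

We use the representation theorem [AR, 1.46]: up to equivalence, the locally μ-presentable categories are the reflective subcategories of presheaf categories that are closed under μ-directed colimits.

After increasing λ, we may therefore assume that 𝒦 is a subcategory of $\mathrm{Set}^{\mathcal A^{op}}$ closed under limits and λ-directed colimits of split monomorphisms. In particular, $X\in\mathcal K$ implies $X^\Phi\in\mathcal K$.

**Step 1: 𝒦 is reflective.** Fix a presheaf $Z$. Call $z:Z\to X$ *minimal* if $X\in\mathcal K$ and no proper subpresheaf of $X$ in 𝒦 contains the image of $z$. Since 𝒦 is closed under intersections, every map from $Z$ to an object of 𝒦 factors through a minimal one. By the adjoint functor theorem, it suffices to bound the cardinalities of the codomains of minimal maps.

Suppose they are unbounded. Choose one minimal map for each cardinality that occurs. Expand its codomain by a predicate $\{z(a)\}$ for each element $a$ of $Z$. Lemma 2 gives minimal maps $z:Z\to X$ and $z':Z\to X'$ with $|X|<|X'|$, and a monomorphism $u:X\to X'^{\,\Phi}$ with $uz=\Delta z'$.

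The pullback of Δ along $u$ is a subpresheaf of $X$ that lies in 𝒦 and contains the image of $z$. It is therefore all of $X$. Thus $u=\Delta g$ for a monomorphism $g:X\to X'$ with $gz=z'$. Minimality of $z'$ makes $g$ surjective, contradicting $|X|<|X'|$.

**Step 2: 𝒦 is closed under μ-directed colimits for some μ.** Suppose not. For each μ larger than λ and the size of 𝒜, choose a μ-directed colimit $X_\mu\notin\mathcal K$ of objects of 𝒦. Let $\eta_\mu:X_\mu\to Y_\mu$ be its reflection.

Let $N_\mu$ consist of the two presheaves, the graph of $\eta_\mu$, and a predicate for its image. Pass to a proper class of indices in which $\mu<\nu$ implies $\kappa_\mu<\nu$.

Apply Lemma 2 to obtain $\mu<\nu$ and Φ. Write $\eta:X\to Y$ and $\eta':X'\to Y'$ for $\eta_\mu$ and $\eta_\nu$. Formula (2) gives monomorphisms $u:X\to X'^{\,\Phi}$ and $v:Y\to Y'^{\,\Phi}$ with $v\eta=\eta'^{\,\Phi}u$.

Since $\nu>\kappa_\mu$, the presheaf $X'^{\,\Phi}$ is a ν-directed colimit of objects of 𝒦, and $X$ is ν-presentable. So $u$ factors through an object of 𝒦. Hence $u=w\eta$ for some $w:Y\to X'^{\,\Phi}$, and η is injective.

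Since $Y'^{\,\Phi}\in\mathcal K$, the universal property of η gives $v=\eta'^{\,\Phi}w$. For each element $y$ of $Y$, it follows that $f(y)\in\operatorname{im}\eta'$ for all $f\in\Phi_S$, once $S$ is large enough. These $f$ reflect the image predicate, so $y\in\operatorname{im}\eta$.

Thus η is an isomorphism, contradicting $X\notin\mathcal K$. By [AR, 1.46], 𝒦 is locally presentable. ∎

### 3.3 Proof of (2) ⇒ (3) and (2) ⇒ (4)

Statement (4) is a special case of (2).

For (3), every split monomorphism lies in 𝓜, because its 𝓔-part is both a split monomorphism and an epimorphism. Let 𝒜 be the given dense subcategory. The restricted Yoneda functor $\mathcal K\to\mathrm{Set}^{\mathcal A^{op}}$ is fully faithful, has a left adjoint, and preserves λ-directed colimits of split monomorphisms.

By (2), 𝒦 is locally presentable, hence cowellpowered [AR, 1.58]. A dense subcategory is a strong generator, so 𝒦 is 𝓜-locally λ-generated by [DR, 2.24]. ∎

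## 4. Theorem B: a counterexample when gVP fails

The next proposition completes the proof of Theorem B.

**Proposition 3.** *If gVP fails, some finitary quasivariety has a reflective subcategory 𝒦 that is closed under directed colimits of monomorphisms and contains an object with a proper class of extremal quotients.*

Quasivarieties are locally finitely presentable, and this 𝒦 is not cowellpowered. So it refutes (2) and (4) for every λ.

It also refutes (3). It is cocomplete, complete and wellpowered, so it has the (extremal epi, mono) factorization system. Its monomorphisms are the injective homomorphisms, and these are closed under directed colimits. The reflections of the finitely presentable algebras form a dense subcategory of finitely generated objects.

### 4.1 Rigid algebras

Since gVP fails, there are nonempty structures $N_\xi$, for $\xi\in\mathrm{Ord}$, in a common language, such that no set-forcing extension has an elementary embedding $N_\xi\to N_\eta$ with $\xi\ne\eta$. We may assume that the universe of $N_\xi$ is an ordinal $s(\xi)$.

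Define a set Σ of finitary operations on Ord, consisting of:

- the constants 0 and 1, and the unary operation $s$;
- the operation $q(x,y,u,v)$, equal to $u$ if $x=y$ and to $v$ otherwise;
- for each formula $\varphi(v_1,\dots,v_n)$, the operation $\chi_\varphi(\xi,a_1,\dots,a_n)$, equal to 1 if all $a_i<s(\xi)$ and $N_\xi\models\varphi(\bar a)$, and to 0 otherwise.

Call an ordinal $\theta\ge2$ *closed* if $s(\xi)<\theta$ for all $\xi<\theta$. The closed ordinals are unbounded and are closed under nonempty suprema. Each closed θ is the universe of a Σ-algebra $A_\theta$. Below, θ and its variants denote closed ordinals.

**Lemma 4.** *In any set-forcing extension, every homomorphism $g:A_\theta\to A_{\theta'}$ satisfies $g(\xi)=\xi$ for all $\xi<\theta$.*

*Proof.* Since $g$ preserves 1 and every $\chi_\varphi$, its restriction to $s(\xi)$ is an elementary embedding $N_\xi\to N_{g(\xi)}$. ∎

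### 4.2 The category 𝒦

Let 𝒬 be the quasivariety defined by all quasi-identities true in every $A_\theta$. As in the theory of discriminator varieties, put

$$[x=y]=q(x,y,1,0),\qquad x\cdot b=q(b,0,0,x),\qquad \mathbb B(X)=\{b\in X:[b=1]=b\}.$$

In $A_\theta$ we have $\mathbb B=\{0,1\}$, $x\cdot1=x$ and $x\cdot0=0$. The following statements are expressed by quasi-identities true in all $A_\theta$, so they hold in every $X\in\mathcal Q$.

- $\mathbb B(X)$ is a Boolean algebra with meet $b\cdot c$ and complement $[b=0]$, and it contains every $[x=y]$.
- The operation $[x=y]$ is a Boolean-valued equality: it is reflexive, symmetric, transitive and compatible with Σ.
- For $b,c\in\mathbb B(X)$, we have $(x\cdot b)\cdot c=x\cdot(b\wedge c)$. Also, $b\le[x=y]$ if and only if $x\cdot b=y\cdot b$.

A *θ-chart over* $b\in\mathbb B(X)$ is a map $h:\theta\to X$ such that

$$h(\sigma(\xi_1,\dots,\xi_n))=\sigma(h\xi_1,\dots,h\xi_n)\cdot b\qquad\text{for all }\sigma\in\Sigma\text{ and }\xi_i<\theta.\tag{3}$$

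Applying (3) to 0, 1 and $q$ gives

$$h\xi=h\xi\cdot b,\qquad b\wedge[h\xi=h\eta]=0\quad(\xi\ne\eta).\tag{4}$$

Charts over 1 are exactly the homomorphisms $A_\theta\to X$. The only θ-chart over 0 is the constant 0. Homomorphisms carry charts to charts. A chart restricts to any smaller closed ordinal, and $\xi\mapsto h\xi\cdot c$ is a chart over $b\wedge c$.

Let 𝒦 consist of the algebras $X\in\mathcal Q$ satisfying the following two conditions.

- **(K1)** For each $x\in X$ and nonzero $b\in\mathbb B(X)$, there are a chart $h$ over $b$ and $\xi\in\operatorname{dom}h$ with $b\wedge[x=h\xi]\ne0$.
- **(K2)** For each θ and each $b\in\mathbb B(X)$, there is at most one θ-chart over $b$.

### 4.3 𝒦 is reflective

Given $Z_0\in\mathcal Q$, we construct a chain $Z_0\to Z_1\to\cdots$ in 𝒬. Call a homomorphism a *test* if its codomain is in 𝒦. Call $b\in\mathbb B(Z_n)$ *visible* if $f(b)\ne0$ for some test $f$ on $Z_n$.

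For $x\in Z_n$ and visible $b$, let $\theta(x,b)$ be the least θ for which there are a test $f$, a θ-chart $k$ over $f(b)$, and $\xi<\theta$ with

$$f(b)\wedge[f(x)=k\xi]\ne0.\tag{5}$$

Such a θ exists by (K1).

For *every* test $f$ on $Z_n$, there is exactly one $\theta(x,b)$-chart over $f(b)$. This is clear if $f(b)=0$. Otherwise (K1) supplies a chart satisfying (5). Its domain is at least $\theta(x,b)$ by minimality, so we can restrict it. Uniqueness is (K2).

For each such pair $(x,b)$, freely adjoin to $Z_n$, within 𝒬, a $\theta(x,b)$-chart $h_{x,b}$ over $b$. This adds a set of generators and the equations (3). Let $Z_{n+1}$ be the quotient of the resulting algebra by the intersection of the kernels of all its tests. Then $Z_{n+1}\in\mathcal Q$, tests separate its points, and every test on $Z_n$ extends uniquely to $Z_{n+1}$.

Put $Z_\omega=\operatorname{colim}Z_n$. Every test on any $Z_n$ extends uniquely to $Z_\omega$, and tests separate the points of $Z_\omega$. It remains to show that $Z_\omega\in\mathcal K$.

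For (K2), two θ-charts over the same element agree after every test, so they are equal.

For (K1), take $x\in Z_\omega$ and a nonzero $b\in\mathbb B(Z_\omega)$. For some $n$, they come from $x'\in Z_n$ and $b'\in\mathbb B(Z_n)$. The element $b'$ is visible, since some test separates $b$ from 0. Choose $f,k,\xi$ witnessing the definition of $\theta(x',b')$, and let $h$ be the image of $h_{x',b'}$ in $Z_\omega$.

By (K2) in the codomain of $f$, the extension of $f$ carries $h$ to $k$. It therefore sends $b\wedge[x=h\xi]$ to a nonzero element, by (5). This proves (K1), and $Z_0\to Z_\omega$ is the reflection.

### 4.4 𝒦 is closed under directed unions

Let $X=\bigcup X_i$ be a directed union of subalgebras in 𝒦. Then $X\in\mathcal Q$. Condition (K1) holds because any pair $x,b$ lies in some $X_i$.

Suppose (K2) fails. Take θ-charts $k,k'$ over $b$ and $\zeta<\theta$ with $k\zeta\ne k'\zeta$. By (4), the element $c=b\wedge\neg[k\zeta=k'\zeta]$ is nonzero.

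Force with the nonzero elements of $\mathbb B(X)$, and let $G$ be a generic ultrafilter containing $c$. In the extension, let $X/G$ be the quotient by the congruence "$[x=y]\in G$". By (3) and (4), each chart $h$ over an element of $G$ induces an injective homomorphism $h_G:A_{\operatorname{dom}h}\to X/G$.

Call a ground-model chart *local* if it is a chart in some $X_i$ over a nonzero element. Local charts are injective by (4), so they form a set. Those over elements of $G$ have two properties.

*They are compatible.* Let $h,h'$ be local charts over $a,a'\in G$. Both lie in some $X_i$. By (K2) there, $h\xi\cdot a'=h'\xi\cdot a$ on their common domain. So $h_G$ and $h'_G$ agree on that domain.

*They cover $X/G$.* Fix $x\in X$. By (K1) in the algebras $X_i$, the nonzero elements $a\wedge[x=h\xi]$, with $h$ a local chart over $a$, are dense in $\mathbb B(X)$. So $G$ contains one of them. Then $a\in G$, and $h_G(\xi)$ is the class of $x$.

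The union of these maps $h_G$ is therefore an isomorphism $A_{\theta^*}\cong X/G$ for some closed $\theta^*$. By Lemma 4, $k_G=k'_G$. Hence $[k\zeta=k'\zeta]\in G$, contradicting $c\in G$.

### 4.5 𝒦 is not cowellpowered

Each $A_\theta$ lies in 𝒦: the identity witnesses (K1), and Lemma 4 gives (K2).

Let $P$ be the reflection of the free 𝒬-algebra on one generator. For an ordinal ξ, let $\theta_\xi$ be the least closed ordinal above ξ. Let $e_\xi:P\to A_{\theta_\xi}$ send the generator to ξ.

Suppose a subalgebra $Y\subset A_{\theta_\xi}$ lies in 𝒦 and contains ξ. By (K1), some homomorphism $A_\theta\to Y$ has ξ in its image. By Lemma 4, it is an inclusion. So $\xi<\theta$ and $\theta\subset Y$, which forces $Y=A_{\theta_\xi}$.

Thus $e_\xi$ factors through no proper subobject in 𝒦. Since 𝒦 has equalizers, $e_\xi$ is an extremal epimorphism. The codomains have unbounded cardinalities. This proves Proposition 3 and Theorem B. ∎

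## 5. Two further questions

Theorem 2.26 of [DR] concerns an 𝓜-locally λ-generated category 𝒦 with a proper factorization system, and a monad $T$ preserving 𝓜-morphisms and their λ-directed colimits. It states that, under Vopěnka's principle, the category of $T$-algebras is locally λ-generated. Remark 2.27 asks whether the principle is needed.

**Proposition 5.** *Vopěnka's principle can be deleted from [DR, 2.26].*

*Proof.* It is used there only to show that the category of algebras is locally presentable. Since 𝒦 is locally presentable, this holds whenever $T$ is accessible [AR, 2.78].

Let 𝒜 be the defining subcategory of λ-generated objects. Let

$$T'=\int^{A\in\mathcal A}\mathcal K(A,-)\cdot TA$$

be the left Kan extension of $T|_{\mathcal A}$. Both $T'$ and $T$ preserve λ-directed colimits of 𝓜-morphisms. The canonical map $T'\to T$ is invertible on 𝒜, hence everywhere. If all objects of 𝒜 are μ-presentable, then $T'$ preserves μ-directed colimits. So $T$ is accessible. ∎

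Remark 2.27 of [DR] suggests that this would answer Open Problem 3 positively. It does not: a reflector need not preserve monomorphisms, so its monad need not preserve their directed colimits.

Finally, [DR, 2.20] asks whether every locally presentable category is 𝓜-locally $\aleph_0$-generated for some factorization system.

**Proposition 6.** *The ordinary category Ban is locally presentable, but is not 𝓜-locally $\aleph_0$-generated for any factorization system.*

*Proof.* Local presentability is [AR, 1.48]. If Ban were 𝓜-locally $\aleph_0$-generated, 𝓔 would consist of epimorphisms (§1.2), so 𝓜 would contain the split monomorphisms.

The space $\ell^1(A)$ is the colimit of the chain of split monomorphisms between the spaces $\ell^1_n(A)$. For $A\ne0$, the contraction $a\mapsto(2^{-n}a)_{n\ge1}$ factors through no term of this chain. So only 0 would be $\aleph_0$-generated, and it does not generate Ban. ∎

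## References

- **[AR]** J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- **[AR2]** J. Adámek, J. Rosický, *Approximate injectivity and smallness in metric-enriched categories*, arXiv:2006.01399.
- **[BGS]** J. Bagaria, V. Gitman, R. Schindler, *Generic Vopěnka's principle, remarkable cardinals, and the weak proper forcing axiom*, Arch. Math. Logic 56 (2017).
- **[DJT]** J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.
- **[DR]** I. Di Liberti, J. Rosický, *Enriched locally generated categories*, arXiv:2009.10980.
- **[GH]** V. Gitman, J. D. Hamkins, *A model of the generic Vopěnka principle in which the ordinals are not Mahlo*, arXiv:1706.00843.
- **[GK]** G. Godefroy, N. J. Kalton, *Lipschitz-free Banach spaces*, Studia Math. 159 (2003).
- **[GU]** P. Gabriel, F. Ulmer, *Lokal präsentierbare Kategorien*, Lecture Notes in Math. 221, Springer, 1971.
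- **[PR]** D. Pumplün, H. Röhrl, *Banach spaces and totally convex spaces I*, Comm. Algebra 12 (1984).
- **[R1]** J. Rosický, *Are Banach spaces monadic?*, arXiv:2011.07543.
- **[R2]** J. Rosický, *Enriched purity and presentability in Banach spaces*, arXiv:2206.08546.
- **[W]** T. M. Wilson, *Weakly remarkable cardinals, Erdős cardinals, and the generic Vopěnka principle*, arXiv:1807.02207.
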